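\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\e}{\mathrm e}
\newcommand{\imag}{\mathrm i}
\newcommand{\diff}{\mathrm d}
\newcommand{\Ordo}{\mathrm O}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Jop}{\mathbf J}
\newcommand{\Qop}{\mathbf Q}
\newcommand{\Lop}{\mathbf L}
\newcommand{\Kop}{\mathbf K}
\newcommand{\Gop}{\mathbf G}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\calM}{\mathcal M}
\newcommand{\calF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

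\title[Local Fourier uniqueness and the Klein-Gordon equation]
{Local Fourier uniqueness for the Klein-Gordon equation:
the exact defect, and instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedenmalm asked when a solution of the Klein-Gordon equation is determined in a
space-like quarter-plane by its values on the adjacent half of a lattice-cross.
He also posed an $L^p$ version of the question for $0<p\le1$. The case $p=1$ was
settled by Hedenmalm and Montes-Rodr\'\i guez. We solve the problem for all
$0<p\le1$, allow arbitrary shifts $\theta_1,\theta_2\ge0$ of the two arms, and
compute the defect. It is $0$ for dense crosses and infinite for sparse ones. At
the critical spacing it equals $\max\{0,\lceil 1/p+\theta_1+\theta_2\rceil-2\}$,
the dimension of a space of modular forms. In particular, the $L^p$ problem has
an affirmative answer at the critical spacing precisely when $p\ge\frac12$.
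We also show that no density or gap condition can replace the lattice structure:
arbitrarily small perturbations of any lattice-cross destroy uniqueness, even in
the real Hardy space of the hyperbola.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Fourier uniqueness sets for the hyperbola.}
Fix a mass $m>0$, and let $\Gamma_m$ be the hyperbola $x_1x_2=-m^2/(4\pi^2)$.
We write $\mathrm{AC}(\Gamma_m)$ for the finite complex measures on $\Gamma_m$
that are absolutely continuous with respect to arc length. Such a measure $\mu$
is determined by its projection $f(t)\diff t$ to the $x_1$-axis, where
$f\in L^1(\R)$, and its Fourier transform is
\begin{equation}
\widehat\mu(\xi_1,\xi_2)=\int_\R
\e^{\imag\pi[\xi_1t-m^2\xi_2/(4\pi^2t)]}f(t)\,\diff t.
\label{eq-FT}
\end{equation}
The function $u=\widehat\mu$ solves the Klein-Gordon equation
$\partial_{\xi_1}\partial_{\xi_2}u=\frac14m^2u$. Following \cite{HM1}, we call
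$(\Gamma_m,\Lambda)$ a \emph{Heisenberg uniqueness pair} if the only
$\mu\in\mathrm{AC}(\Gamma_m)$ with $\widehat\mu=0$ on $\Lambda$ is $\mu=0$.

Let $H^p_+(\R)$ and $H^p_-(\R)$ be the Hardy spaces of the upper and lower
half-planes, viewed as subspaces of $L^p(\R)$. The real Hardy space
$\mathrm{ACH}(\Gamma_m)$ of \cite{H} consists of the measures with
$f\in H^1_+(\R)\oplus H^1_-(\R)$. For $\xi$ in the space-like quarter-plane
$\bar\R^2_{++}:=[0,+\infty[^2$, the exponential in \eqref{eq-FT} belongs to
$H^\infty_+(\R)$. Hence $\widehat\mu$ vanishes on $\bar\R^2_{++}$ if and only if
$f\in H^1_+(\R)$.

\begin{defn}
Let $\mathrm X\subset\mathrm{AC}(\Gamma_m)$ be a linear subspace. The
\emph{local defect} of a set $\Lambda\subset\bar\R^2_{++}$ for $\mathrm X$ is the
dimension of the quotient space
\[
\{\mu\in\mathrm X:\ \widehat\mu=0\text{ on }\Lambda\}\big/
\{\mu\in\mathrm X:\ \widehat\mu=0\text{ on }\bar\R^2_{++}\}.
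\]
If it is $0$, then $\Lambda$ is a \emph{local Fourier uniqueness set} for
$\mathrm X$.
\end{defn}

For $\alpha,\beta>0$ and $\theta=(\theta_1,\theta_2)$ with
$\theta_1,\theta_2\ge0$, we consider the shifted half-cross
\[
\Lambda^\theta_{\alpha,\beta}:=
\{(\alpha(n+\theta_1),0):n=0,1,2,\ldots\}\cup
\{(0,\beta(n+\theta_2)):n=0,1,2,\ldots\}.
\]

\noindent{\bf Earlier work.}
By \cite{HM1}, the lattice-cross $(\alpha\Z\times\{0\})\cup(\{0\}\times\beta\Z)$
forms a Heisenberg uniqueness pair with $\Gamma_m$ exactly when
$\alpha\beta m^2\le4\pi^2$. Otherwise the annihilating measures form an
infinite-dimensional space \cite{CHM}. Our starting point is the local version.

\begin{thm}[Hedenmalm; Hedenmalm and Montes-Rodr\'\i guez]
The unshifted half-cross $\Lambda^{(0,0)}_{\alpha,\beta}$ is a local Fourier
uniqueness set for $\mathrm{ACH}(\Gamma_m)$ if and only if
$\alpha\beta m^2\le4\pi^2$. The same holds for $\mathrm{AC}(\Gamma_m)$.
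\label{thm-old}
\end{thm}

The first statement is Theorem 3.9 of \cite{H}. The second was left open there,
and was proved in \cite{HM2,HM3} by a long analysis of the orbit of the Hilbert
kernel under a transfer operator. Shifts of the full lattice-cross, for the
hyperbola or one of its branches, are studied in \cite{GR,GM,RR,Wan}. Radchenko
and Ramos \cite{RR} also treat irregular crosses. If the gaps on the two arms
are at most $\alpha$ and $\beta$, with $\alpha\beta m^2<4\pi^2$, they obtain
uniqueness provided that $f\in L^2(\R)$.

We take up three questions. The first is Problem 6.3 of \cite{H}, which asks for
the extension of Theorem \ref{thm-old} to $L^p$ with $0<p\le1$. The second is
what becomes of Theorem \ref{thm-old} when the arms are shifted or their first
points are removed. Both are answered completely in Section \ref{sec-res}. The
third, from \cite[Section 7]{HM1}, is whether uniqueness survives perturbation of
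the lattice; the positive results of \cite{RR} need the extra integrability. In
Section \ref{sec-irr} we see that for integrable $f$ the answer is no.

The proofs occupy Sections \ref{sec-hardy}--\ref{sec-interp}. They do not use
\cite{HM2,HM3}, so they also give a short proof of Theorem \ref{thm-old}.

\section{The local defect of a shifted half-cross}
\label{sec-res}

\noindent{\bf Absolutely continuous measures.}
We write $\lceil x\rceil$ for the least integer $\ge x$.

\begin{thm}
Let $m,\alpha,\beta>0$ and $\theta_1,\theta_2\ge0$. The local defect of
$\Lambda^\theta_{\alpha,\beta}$ for $\mathrm{AC}(\Gamma_m)$ equals
\[
\begin{cases}
0&\text{if }\alpha\beta m^2<4\pi^2,\\
\max\{0,\lceil\theta_1+\theta_2\rceil-1\}&\text{if }\alpha\beta m^2=4\pi^2,\\
+\infty&\text{if }\alpha\beta m^2>4\pi^2.
\end{cases}
\]
\label{thm-AC}
\end{thm}

So at the critical spacing, local uniqueness holds if and only if
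$\theta_1+\theta_2\le1$, while for denser crosses any finite number of points may
be discarded. By duality, the defect is the codimension in $H^\infty_+(\R)$ of the
weak-star closed span of the exponentials \eqref{eq-FT} with
$\xi\in\Lambda^\theta_{\alpha,\beta}$.
\medskip

\noindent{\bf The range $0<p\le1$.}
For $f\in L^p(\R)$, we put, as in \cite{H},
\[
\Qop_2f(t):=\sum_{j\in\Z}f(t+2j),\qquad
\Jop_{\beta,p}f(t):=\beta^{1/p}\,t^{-2/p}f(-\beta/t),
\]
where $\arg t=\pi$ for $t<0$. Let $H^p_{+,0}(\R/2\Z)$ consist of the functions
$h(\e^{\imag\pi t})$, where $h$ is in the Hardy space $H^p$ of the unit disk and
$h(0)=0$. With $e_s(t):=\e^{\imag\pi st}$, we define
\[
X^p:=\big\{f\in L^p(\R):\ \Qop_2[e_{\theta_1}f],\
\Qop_2[e_{\theta_2}\Jop_{\beta,p}f]\in H^p_{+,0}(\R/2\Z)\big\}.
\]
This space contains $H^p_+(\R)$; see (E5) below. Our main result measures the
difference.

\begin{thm}
Let $0<p\le1$, $\beta>0$, and $\theta_1,\theta_2\ge0$. Then
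\[
\dim\big(X^p/H^p_+(\R)\big)=
\begin{cases}
0&\text{if }\beta<1,\\
\max\big\{0,\big\lceil\frac1p+\theta_1+\theta_2\big\rceil-2\big\}
&\text{if }\beta=1,\\
+\infty&\text{if }\beta>1.
\end{cases}
\]
\label{thm-main}
\end{thm}

The case $\theta=(0,0)$ solves Problem 6.3 of \cite{H}.

\begin{cor}
For $0<p\le1$, the implication
\[
f\in L^p(\R),\quad \Qop_2f,\ \Qop_2\Jop_{\beta,p}f\in H^p_{+,0}(\R/2\Z)
\quad\Longrightarrow\quad f\in H^p_+(\R)
\]
holds if and only if $\beta<1$, or $\beta=1$ and $p\ge\frac12$.
\end{cor}

\begin{rem}
$(a)$ For $\beta=1$, the obstructions are modular forms of weight $2/p$ that decay
at the cusp $1$, and the exceptional functions are Cauchy integrals of these
forms. For instance, if $p=\frac13$ and $\theta=(0,0)$, the only obstruction is
$\eta^{12}$, where $\eta$ is Dedekind's function.

\noindent$(b)$ The use of the lambda function, of powers of theta functions, and
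of integrals over the unit semicircle comes from the interpolation theory of
\cite{RV,BHMRV,HM4}; compare in particular the skewed hyperbolic Fourier series of
\cite{HM4}. The additional step here is to reduce the problem for an arbitrary
$f\in L^p(\R)$ to a Riemann-Hilbert problem with small data, by means of a
Carleson measure estimate and the three lines theorem.

\noindent$(c)$ For $p=1$ and $\beta>1$, nonuniqueness is known \cite{CHM,RR}. Our
argument for $\beta>1$ is a smooth variant of the transfer operator method of
\cite{CHM,Wan}.
\end{rem}

\section{Irregular crosses}
\label{sec-irr}

\noindent{\bf Interpolation on independent sets.}
Theorem \ref{thm-AC} and the results of \cite{RR} suggest that every cross with
sufficiently small gaps should be a uniqueness set. This is false. We call
$A\subset\,]0,+\infty[$ \emph{independent} if it is linearly independent over the
rationals and has finitely many points in each bounded interval. Let $Y(A)$ be the
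Banach space of sequences $c=(c_\xi)_{\xi\in A}$ with $(1+\xi)^{1/8}c_\xi\to0$ as
$\xi\to+\infty$, normed by $\|c\|:=\sup_\xi(1+\xi)^{1/8}|c_\xi|$.

\begin{thm}
Let $A$ and $B$ be independent sets. For all $c\in Y(A)$ and $c'\in Y(B)$ there is
a measure $\mu\in\mathrm{ACH}(\Gamma_m)$, with $f\in H^1_-(\R)$, such that
\[
\widehat\mu(\xi,0)=c_\xi\quad(\xi\in A),\qquad
\widehat\mu(0,\xi)=c'_\xi\quad(\xi\in B).
\]
\label{thm-interp}
\end{thm}

\begin{cor}
Let $m,\alpha,\beta>0$, and let $\eps_1,\eps_2,\ldots$ be any positive numbers.
There are reals $a_n,b_n$, $n\in\Z$, with $a_n=\alpha n$ and $b_n=\beta n$ for
$n\le0$ and
\[
|a_n-\alpha n|<\eps_n,\qquad|b_n-\beta n|<\eps_n,\qquad n\ge1,
\]
such that $\Lambda:=\{(a_n,0)\}_{n\in\Z}\cup\{(0,b_n)\}_{n\in\Z}$ does not form a
Heisenberg uniqueness pair with $\Gamma_m$. Moreover, $\Lambda\cap\bar\R^2_{++}$
has infinite local defect for $\mathrm{ACH}(\Gamma_m)$.
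\label{cor-pert}
\end{cor}

Thus the $L^2$ hypothesis in \cite{RR} cannot be replaced by $f\in L^1(\R)$, or
even by membership in the real Hardy space. The counterexamples of \cite{RR} for
dense crosses are singular measures. A related failure of uniqueness, for the
Fourier transform on the line, was found by Bondarenko and Seip \cite{BS}.

\section{Elements of Hardy space theory}
\label{sec-hardy}

\noindent{\bf Smirnov spaces on lenses.}
From now on $0<p\le1$ and $\sigma:=1/p$. Let $\C_+$ be the upper half-plane and
$\T_+$ the open upper half of the unit circle. The \emph{lens} of angle
$\phi\in\,]0,\pi]$ over a bounded interval $]s,t[$ is the subset of $\C_+$ which
$\zeta=\log\frac{z-s}{t-z}$ maps onto the strip $0<\im\zeta<\phi$. For $\phi=\pi$
it is all of $\C_+$. We write $D^*:=\{-1/z:z\in D\}$. The lens of angle $3\pi/4$
over $]-1,1[$ and its inverse are
\[
\Omega:=\{z\in\C_+:|z-\imag|<\sqrt2\},\qquad
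\Omega^*=\{z\in\C_+:|z+\imag|>\sqrt2\}.
\]

Let $D$ be a strip, a disk, a lens, or the inverse of one of the last two. The
Smirnov space $E^p(D)$ is complete with respect to
$\|F\|^p=\int_{\partial D}|F|^p|\diff z|$, and $E^p(\C_+)=H^p_+(\R)$. We use the
following standard facts; see \cite{Dur,Gar}, and \cite{Sed} for (E3).

\begin{itemize}
\item[(E1)] For a conformal map $\varphi:D'\to D$, the map
$F\mapsto(\varphi')^\sigma F\circ\varphi$ is an isometry of $E^p(D)$ onto
$E^p(D')$.
\item[(E2)] $|F^{(k)}(z)|\lesssim\|F\|\operatorname{dist}(z,\partial D)^{-\sigma-k}$
for $k=0,1$.
\item[(E3)] On a horizontal strip, $E^p$ consists of the holomorphic functions
whose $L^p$ norms on horizontal lines are bounded. The logarithm of this norm is a
convex function of the height, boundary lines included.
\item[(E4)] If $\nu$ is a Carleson measure on $\C_+$, then
$\int|F|^p\diff\nu\lesssim\|F\|^p$ for $F\in H^p_+(\R)$. Consequently, an $E^p$
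function on a lens restricts to an $E^p$ function on any smaller disk or lens whose
closure avoids the two corners.
\item[(E5)] If $F\in H^p_+(\R)$, then $\sum_jF(z+2j)$ converges locally uniformly
in $\C_+$, and its boundary function is $\Qop_2F\in H^p_{+,0}(\R/2\Z)$.
\end{itemize}
The last fact holds because $\Qop_2$ contracts $L^p$ norms on horizontal lines,
and those of $F$ tend to $0$ as $\im z\to+\infty$. We also use Privalov's theorem:
a holomorphic function with nontangential limit $0$ on a boundary set of positive
length vanishes identically.

\begin{lem}
Let $0<c\le\frac12$, and let $\mathcal I$ be a family of bounded intervals whose end
sets $\{t\in I:\operatorname{dist}(t,\partial I)<c|I|\}$ are pairwise disjoint.
Then the sum of the arc length measures on the upper boundary arcs of the lenses of
angle $3\pi/4$ over the intervals $I\in\mathcal I$ is a Carleson measure, with a
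constant that depends only on $c$.
\label{lem-carl}
\end{lem}

\begin{proof}
Consider the arcs that meet a box $K\times\,]0,|K|[$. If $|I|\le|K|$, then $I$ lies
in a fixed dilate of $K$. By the disjointness of the end sets, these arcs have total
length $\Ordo(|K|/c)$. If $|I|>|K|$, then an endpoint of $I$ is within
$\Ordo(|K|)$ of $K$, because the arc meets $\R$ transversally. The end set of $I$
contains an interval of length $c|K|$ next to this endpoint. So there are
$\Ordo(1/c)$ such arcs, each of length $\Ordo(|K|)$ inside the box.
\end{proof}

\noindent{\bf Gluing across the semicircle.}
With the principal branch of the power, the operator
\[
JF(z):=(z/\imag)^{-2\sigma}F(-1/z)
\]
is an isometric involution of $L^p(\R)$ and of $H^p_+(\R)$, and it maps
$E^p(\Omega)$ onto $E^p(\Omega^*)$. For a pair $U=(U_1,U_2)\in E^p(\Omega)^2$, let
$U^\flat\in L^p(\R)$ equal $U_1$ on $|t|<1$ and $JU_2$ on $|t|>1$. The \emph{jump}
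of $U$ is the function $U_1-JU_2$ on $\T_+$. We measure jumps in the norm
\[
\|h\|_*:=\sup_{z\in\T_+}(\im z)^{2\sigma+1}|h(z)|.
\]
Finally, we put
\[
w(z):=\exp\big(-(\zeta-\tfrac{\imag\pi}{2})^2\big),\qquad
\zeta=\log\frac{1+z}{1-z}.
\]
This is a bounded outer function in $\C_+$ with $w(-1/z)=w(z)$, and
$|w(t)|\lesssim1-t^2$ on $]-1,1[$. By Smirnov's theorem,
\begin{equation}
f\in L^p(\R),\quad wf\in H^p_+(\R)\quad\Longrightarrow\quad f\in H^p_+(\R).
\label{eq-smirnov}
\end{equation}

\begin{lem}
There is a linear map $\Gop$ from the continuous functions $h$ on $\T_+$ with
$\|h\|_*<+\infty$ to $L^p(\R)$, with $\|\Gop h\|_p\lesssim\|h\|_*$, such that
\[
wU^\flat-\Gop[U_1-JU_2]\in H^p_+(\R),\qquad U\in E^p(\Omega)^2.
\]
\label{lem-glue}
\end{lem}

\begin{proof}
We work in the strip $0<\im\zeta<\pi$. The semicircle becomes the line
$\im\zeta=\pi/2$, on which $|\diff z/\diff\zeta|=\im z=1/\cosh(\re\zeta)$. Put
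$\tilde h:=wh\,(\diff z/\diff\zeta)^\sigma$ on this line, and
\[
H(\zeta):=\frac1{2\pi\imag}\int_{\R+\imag\pi/2}
\tilde h(s)\,\frac{\e^{-(s-\zeta)^2}}{s-\zeta}\,\diff s
\]
off it. On the two edges of the strip,
$|H(\zeta)|\lesssim\|h\|_*\e^{-(\re\zeta)^2/3}$. We let $\Gop h$ be the boundary
function of $-H\,(\diff\zeta/\diff z)^\sigma$. The norm estimate follows.

Now let $h=U_1-JU_2$, which has finite norm by (E2). Then $\tilde h=F_--F_+$, where
$F_-:=wU_1(\diff z/\diff\zeta)^\sigma$ is in $E^p$ of $0<\im\zeta<3\pi/4$ and
$F_+:=w(JU_2)(\diff z/\diff\zeta)^\sigma$ is in $E^p$ of $\pi/4<\im\zeta<\pi$. So
$\tilde h$ is holomorphic and $\Ordo(\e^{-(\re\zeta)^2})$ in a strip around the
middle line. Moving the line of integration, we see that
$H=\Ordo(\e^{-(\re\zeta)^2/3})$ up to the middle line from either side, and that its
value from above exceeds its value from below by $\tilde h$. Therefore $F_-+H$ below
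and $F_++H$ above form a single holomorphic function. It is in $E^p$ of the whole
strip by (E3), and (E1) gives the assertion.
\end{proof}

\section{Reformulations, and the noncritical cases}
\label{sec-reform}

\begin{proof}[Proof of Theorem \ref{thm-AC}, given Theorem \ref{thm-main}]
A dilation of $t$ in \eqref{eq-FT} replaces $(\alpha,\beta,m)$ by
$(1,\alpha\beta m^2/(4\pi^2),2\pi)$, so we may assume that $\alpha=1$ and $m=2\pi$.
The numbers $\widehat\mu(n+\theta_1,0)$ and $\widehat\mu(0,\beta(n+\theta_2))$ are
then the integrals over a period of $e_n\Qop_2[e_{\theta_1}f]$ and
$e_n\Qop_2[e_{\theta_2}\Jop_{\beta,1}f]$. They vanish for all $n\ge0$ if and only if
$f\in X^1$.
\end{proof}

\noindent{\bf A symmetric formulation.}
Put $a:=\beta^{-1/2}$ and replace $f(t)$ by $f(t/a)$. Then the period becomes $2a$,
and $\Jop_{\beta,p}$ becomes a constant multiple of $J$. Let
\[
Q_k\varphi(t):=\sum_{j\in\Z}\e^{2\pi\imag\theta_kj}\varphi(t+2aj),\qquad k=1,2.
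\]
On pairs $\varphi=(\varphi_1,\varphi_2)$ we define
\[
\Qop\varphi:=(Q_1\varphi_1,Q_2\varphi_2),\qquad
\Jop\varphi:=(J\varphi_2,J\varphi_1),\qquad \Lop:=\Qop\Jop-\Jop,
\]
and we write $|\varphi|^p:=|\varphi_1|^p+|\varphi_2|^p$. With $f\in L^p(\R)$ we
associate the pair $\ff:=(f,Jf)$, so that $\Jop\ff=\ff$, and
\begin{equation}
\bg=(g_1,g_2):=\Qop\ff=\ff+\Lop\ff.
\label{eq-basic}
\end{equation}
Then $f\in X^p$ if and only if
$\e^{\imag\pi\theta_kt/a}g_k(t)\in H^p_{+,0}(\R/2a\Z)$ for $k=1,2$.

Consider a pair $P=(P_1,P_2)$ of holomorphic functions on a $2a$-periodic open set
that contains a half-plane $\im z>y_0$. We call $P$ \emph{admissible} if
$\e^{-\imag\pi(1-\theta_k)z/a}P_k(z)$ is $2a$-periodic and bounded as
$\im z\to+\infty$, for $k=1,2$. If $f\in X^p$, then $\bg$ extends to an admissible
pair in $\C_+$. Since $\theta_k\ge0$, (E5) shows that $\Qop\varphi$ is admissible
whenever $\varphi_1,\varphi_2$ are in $H^p$ of a half-plane $\im z>y_0$.
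\medskip

\noindent{\bf The Neumann series.}
Suppose that $a\ge1$, and put $I:=\,]-a,a[$ and $\gamma_j(z):=-1/(z+2aj)$ for
integers $j\ne0$. The intervals $\gamma_j(I)$ are disjoint and lie in
$]-1/a,1/a[\,\subset I$. Moreover, $\Omega+2j\subset\Omega^*$ for $j\ne0$, because
$|2j+2\imag|\ge2\sqrt2$. This gives
\begin{equation}
\gamma_j(a\Omega)\subset a^{-1}\Omega\subset a\Omega.
\label{eq-incl}
\end{equation}
Let $\mathcal G_n$ be the set of $n$-fold compositions of the maps $\gamma_j$. Each
component of $\Lop^n\varphi$ is a sum over $\gamma\in\mathcal G_n$ of terms
$(\gamma')^\sigma\varphi_k\circ\gamma$ with unimodular coefficients. Hence
\begin{equation}
|\Lop^n\varphi|^p\le\sum_{\gamma\in\mathcal G_n}|\gamma'|\,|\varphi\circ\gamma|^p.
\label{eq-Ln}
\end{equation}
In particular, $\Lop$ is a contraction on $L^p(I)^2$. For $f\in X^p$ we put
\[
\ff_n:=(-\Lop)^n\ff,\qquad \bg_n:=(-\Lop)^n\bg,\qquad S_N:=\sum_{n=0}^{N-1}\bg_n.
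\]
By \eqref{eq-basic},
\begin{equation}
\bg_n=\ff_n-\ff_{n+1}\quad\text{and}\quad S_N=\ff-\ff_N\qquad\text{a.e. on }I.
\label{eq-tele}
\end{equation}

\begin{lem}
Let $a\ge1$ and $f\in X^p$. The series for $\bg_n$ converges in $E^p(a\Omega)^2$,
and $\sup_n\|\bg_n\|_{E^p(a\Omega)}<+\infty$. If $a>1$, then in addition
$\ff_n\to0$ in $L^p(I)^2$, and
\[
\sum_{n=0}^{+\infty}\int_{\C_+\cap\,\partial(a\Omega)}|\bg_n|^p|\diff z|<+\infty.
\]
\label{lem-neumann}
\end{lem}

\begin{proof}
The function $\e^{\imag\pi\theta_kz/a}(z+\imag)^{-2\sigma}g_k(z)$ is in $H^p_+(\R)$,
and it is comparable to $g_k$ in modulus on $a\Omega$. For
$\gamma\in\mathcal G_n$, the set $\gamma(a\Omega)$ is the lens of angle $3\pi/4$ over
$\gamma(I)$, and it lies in $a\Omega$ by \eqref{eq-incl}. By (E1) and (E3), each term
of $\bg_n$ is in $E^p(a\Omega)$. The $p$-th powers of their norms add up to
\[
\sum_{\gamma\in\mathcal G_n}\int_{\partial\gamma(a\Omega)}|\bg|^p|\diff z|.
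\]
For fixed $n$ the intervals $\gamma(I)$ are disjoint. So Lemma \ref{lem-carl} and
(E4) bound this sum independently of $n$.

Let $a>1$. The sets $\gamma(I\setminus[-1/a,1/a])$, with
$\gamma\in\bigcup_n\mathcal G_n$, are pairwise disjoint. Each $\gamma_j^{-1}$ maps
$\{s\in\R:|s|\ge a\}\cup\{\infty\}$ into $\{|s|\ge2a-1/a\}$, so the pole of $\gamma$
is at distance at least $a-1/a$ from $I$. Hence
$\sup_I\gamma'\lesssim\inf_I\gamma'$, uniformly in $\gamma$. It follows that Lemma
\ref{lem-carl} applies to the intervals $\gamma(I)$ of all generations at once, which
gives the asserted convergence. It also follows that $\sum_\gamma|\gamma(I)|<+\infty$.
So the measure of $\bigcup_{\gamma\in\mathcal G_n}\gamma(I)$ tends to $0$, and
$\ff_n\to0$ by \eqref{eq-Ln}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} for $\beta<1$]
Here $a>1$. Let $f\in X^p$. By Lemma \ref{lem-neumann} and \eqref{eq-tele}, $S_N$
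converges in $E^p(a\Omega)^2$ to a pair $U$ with $U=\ff$ on $I$. The functions $U_1$
and $JU_2$ are holomorphic in the domain $a\Omega\cap(a\Omega)^*$, and both have
boundary values $f$ on $]1/a,a[$. By Privalov's theorem they coincide. By (E4),
$U\in E^p(\Omega)^2$. Its jump is $0$ and $U^\flat=f$, so Lemma \ref{lem-glue} and
\eqref{eq-smirnov} give $f\in H^p_+(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} for $\beta>1$]
Here $a<1$. Fix $b\in\,]a,1[$ and a smooth function $\chi$, compactly supported in
$]-b,b[$, with $\sum_j\chi(t+2aj)=1$. Let $\mathcal B^l$ be the Banach space of pairs
$\varphi$ of $C^l$ functions on $\R$ with
$\varphi_k(t+2a)=\e^{-2\pi\imag\theta_k}\varphi_k(t)$. Then
$\Qop[\chi\varphi]=\varphi$ for $\varphi\in\mathcal B^l$.

Put $\Kop\varphi:=\Qop\Jop[\chi\varphi]$. Its terms are unimodular multiples of
$|s|^{-2\sigma}(\chi\varphi_k)(-1/s)$ with $s=t+2aj$, and they vanish unless
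$|s|>1/b$. When we differentiate $l$ times, the derivative $\varphi_k^{(l)}$ appears
with the extra factor $s^{-2l}$. Therefore $\Kop$ is bounded on each $\mathcal B^l$,
and
\[
\|(\Kop\varphi)^{(l)}\|_\infty\le C_0b^{2l}\|\varphi^{(l)}\|_\infty
+C_l\|\varphi\|_{\mathcal B^{l-1}},
\]
where $C_0$ does not depend on $l$. Choose $l$ with $C_0b^{2l}\le\frac12$. Then
\[
\|\varphi\|_{\mathcal B^l}\lesssim\|\varphi+r\Kop\varphi\|_{\mathcal B^l}
+\|\varphi\|_{\mathcal B^{l-1}},\qquad0\le r\le1.
\]
The embedding $\mathcal B^l\subset\mathcal B^{l-1}$ is compact, so each operator
$1+r\Kop$ has finite-dimensional kernel and closed range. The index is constant along
this path \cite[Chapter IV]{Kato}. Hence the range of $1+\Kop$ has finite codimension.

Let $h$ be smooth and compactly supported in $]b,1[$, and put $\mathbf h:=(h,Jh)$. For
all $h$ in a subspace of finite codimension, we can solve
$\varphi+\Kop\varphi=-\Qop\mathbf h$. The pair
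\[
\ff:=\chi\varphi+\Jop[\chi\varphi]+\mathbf h
\]
has the form $(f,Jf)$ with $f\in L^p(\R)$, and $\Qop\ff=0$. Moreover, $f=h$ on
$]b,1/b[$. So the functions in $X^p$ that vanish on $]1,1/b[$ form an
infinite-dimensional space. This space meets $H^p_+(\R)$ only in $0$.
\end{proof}

\section{The critical case}
\label{sec-crit}

In this section $\beta=a=1$ and $I=\,]-1,1[$. We write $y=\im z$ and
\[
\rho:=\sigma+\theta_1+\theta_2-2,\qquad d:=\max\{0,\lceil\rho\rceil\}.
\]
Since $\rho\ge-1$, we have $-1\le\rho-d\le0$. We must show that
$\dim(X^p/H^p_+(\R))=d$. Let
\[
\calF:=\{z\in\C_+:|\re z|\le1,\ |z|\ge1\},\qquad
V:=\big((\Omega\cap\Omega^*)+2\Z\big)\cup\{y>1\}.
\]
The points of $\calF$ with $y\le1$ lie in $\Omega\cap\Omega^*$, at distance
$\gtrsim y$ from its boundary. In particular, $\calF\subset V$. Let $\Omega'$ be the
lens of angle $2\pi/3$ over $I$.
\medskip

\noindent{\bf Approximate solutions.}
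The maps $\gamma_j$ are the inverse branches of the Gauss-type map $\tau(t):=-1/t$
modulo $2$ on $I$. We need one fact from ergodic theory \cite[Section 2]{HM1}:
\begin{equation}
\frac1N\sum_{n=1}^N\big(1-\tau^n(t)^2\big)\to0\quad\text{as }N\to+\infty,
\text{ for a.e. }t\in I.
\label{eq-erg}
\end{equation}

\begin{lem}
Let $f\in X^p$. There are pairs $U^{(N)},R^{(N)}\in E^p(\Omega)^2$ such that
\begin{itemize}
\item[(i)] $w\,(U^{(N)})^\flat\to wf$ in $L^p(\R)$;
\item[(ii)] $R^{(N)}\to0$ in $E^p(\Omega')^2$;
\item[(iii)] $U^{(N)}-\Jop U^{(N)}+R^{(N)}$ extends from $\Omega\cap\Omega^*$ to an
admissible pair on $V$.
\end{itemize}
\label{lem-approx}
\end{lem}

\begin{proof}
For $p<1$ we take $U^{(N)}:=S_N$ and $R^{(N)}:=\bg_N$. For $p=1$ we take the means
\[
U^{(N)}:=\frac1N\sum_{n=1}^NS_n,\qquad R^{(N)}:=\frac1N\sum_{n=1}^N\bg_n.
\]
In both cases $R^{(N)}$ is bounded in $E^p(\Omega)^2$, by Lemma \ref{lem-neumann}. We
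claim that
\begin{equation}
w\,(U^{(N)}-\ff)\to0\quad\text{and}\quad R^{(N)}\to0\qquad\text{in }L^p(I)^2.
\label{eq-claim}
\end{equation}
The first limit gives (i), because $w(-1/t)=w(t)$. The second gives (ii), by the
convexity in (E3).

Suppose that $p<1$. By \eqref{eq-tele}, it suffices to show that
$\Lop^n\varphi\to0$ in $L^p(I)^2$ for every $\varphi\in L^p(I)^2$. As $\Lop$ is a
contraction, we may assume that $\varphi$ is bounded. Then
\[
\int_I|(\Lop^n\varphi)_k|\,\diff t\lesssim
\sum_{\gamma\in\mathcal G_n}\int_I|\gamma'|^\sigma\diff t
=\int_I|(\tau^n)'(t)|^{1-\sigma}\diff t.
\]
The derivative $(\tau^n)'(t)=\prod_{j<n}\tau^j(t)^{-2}\ge1$ increases with $n$. For
irrational $t$ it tends to $+\infty$. Otherwise we would have $|\tau^j(t)|\to1$, which
is impossible because $|\tau(t)|<|t|$ for $\frac12<|t|<1$. Since $\sigma>1$, the last
integral tends to $0$.

Suppose that $p=1$. On $I$ we have $R^{(N)}=(\ff_1-\ff_{N+1})/N$, which tends to $0$
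in $L^1$. Also, by \eqref{eq-Ln} and \eqref{eq-tele},
\[
\int_I(1-t^2)\,|U^{(N)}-\ff|\,\diff t\le
\int_I\frac1N\sum_{n=1}^N\big(1-\tau^n(t)^2\big)\,|\ff(t)|\,\diff t.
\]
This tends to $0$ by \eqref{eq-erg} and dominated convergence. Thus
\eqref{eq-claim} holds in both cases.

For (iii), note that $\bg_{n+1}-\Jop\bg_n=-\Qop\Jop\bg_n$ on $\Omega\cap\Omega^*$.
Summing over $n$, we get
\begin{equation}
S_N-\Jop S_N+\bg_N=\bg-\sum_{n=0}^{N-1}\Qop\Jop\bg_n.
\label{eq-key}
\end{equation}
The series $\Qop\Jop\bg_n$ converges locally uniformly in $\Omega\cap\Omega^*$, by
Lemma \ref{lem-neumann}, and hence in the translates of this set by $2\Z$. By (E4),
$\bg_n$ is in $E^p$ of the disk $\{y>1\}^*$, so $\Jop\bg_n$ is in $H^p$ of the
half-plane $y>1$. Therefore $\Qop\Jop\bg_n$ is admissible on $V$. So is the right-hand
side of \eqref{eq-key}, and so are its means.
\end{proof}

\noindent{\bf Modular forms.}
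Let $\vartheta(z):=\sum_{n\in\Z}\e^{\imag\pi n^2z}$, and let $\lambda$ be the modular
lambda function. We recall some classical facts (see, e.g., \cite{Cha}). The functions
$\vartheta$, $\lambda$, and $1-\lambda$ are $2$-periodic and zero-free in $\C_+$, and
\[
\vartheta(-1/z)=(z/\imag)^{1/2}\vartheta(z),\qquad\lambda(-1/z)=1-\lambda(z),\qquad
\lambda'=\imag\pi\lambda(1-\lambda)\vartheta^4.
\]
As $y\to+\infty$, we have $\vartheta\to1$ and $\e^{-\imag\pi z}\lambda\to16$. The
function $\lambda$ maps $\calF$, with its vertical sides identified, bijectively onto
$\{\re v\le\frac12\}\setminus\{0\}$. It takes $\T_+$ to the line
$\ell:=\{\re v=\frac12\}$. Finally,
\[
\lambda(1-1/z)=1-1/\lambda(z),\qquad
\vartheta(1-1/z)^4=-z^2\lambda(z)\vartheta(z)^4.
\]
These two identities describe the cusp at $\pm1$. They show that for $z\in\calF$ with
$y\le1$,
\begin{equation}
|\lambda|\asymp\e^{\pi/y},\qquad|\vartheta|^4\asymp y^{-2}|\lambda|^{-1},\qquad
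|\lambda'|\asymp y^{-2}|\lambda|,\qquad|\vartheta'/\vartheta|\lesssim y^{-2}.
\label{eq-cusp}
\end{equation}

We define powers of $\vartheta$, $\lambda$, and $1-\lambda$ by the logarithms that are
real on the imaginary axis, and put
\[
W_1:=\vartheta^{4\sigma}\lambda^{1-\theta_1}(1-\lambda)^{1-\theta_2},\qquad
W_2:=JW_1=\vartheta^{4\sigma}\lambda^{1-\theta_2}(1-\lambda)^{1-\theta_1}.
\]
Then $\e^{-\imag\pi(1-\theta_k)z}W_k$ is $2$-periodic and zero-free, and it has a
nonzero limit as $y\to+\infty$. By \eqref{eq-cusp},
\begin{equation}
|W_k|\asymp y^{-2\sigma}|\lambda|^{-\rho},\qquad|W_k'/W_k|\lesssim y^{-2},
\qquad z\in\calF,\ y\le1.
\label{eq-W}
\end{equation}
The space of obstructions is
\[
\calM:=\{q(\lambda)W_1:\ q\text{ is a polynomial of degree}<d\},
\]
which has dimension $d$. If $d\ge1$, then $d-1<\rho$. So for $M\in\calM$, the functions
$M$, $M'$, and $JM$ are $\Ordo(\e^{-c/y})$ as $z\to\pm1$ in $\calF$, for some $c>0$.

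The next lemma says that an approximate modular form is close to a true one.

\begin{lem}
Let $P$ be an admissible pair on $V$ with $|P|=\Ordo(y^{-\sigma})$ as $z\to\pm1$ in
$\calF$. Suppose that
\[
P_1+JP_2=R_1+JR_2\quad\text{on }\T_+,
\]
where $R_1,R_2$ have norm at most $\eps$ in $E^p(\Omega')$. Then there is an
$M\in\calM$ with $\|P_1-M\|_*\le C\eps$, where $C$ depends only on
$p,\theta_1,\theta_2$.
\label{lem-RH}
\end{lem}

\begin{proof}
Put $r:=R_1+JR_2$. By (E2) and (E3), we have $|r|\lesssim\eps y^{-\sigma}$ and
$|r'|\lesssim\eps y^{-\sigma-1}$ on $\T_+$, and
$\int_{\T_+}|r|^p|\diff z|\lesssim\eps^p$. Since
$|r|^{1-p}\lesssim\eps^{1-p}y^{1-\sigma}$ and $\sigma\ge1$, it follows that
\begin{equation}
\int_{\T_+}|r|\,y^{2\sigma-2}|\diff z|\lesssim\eps.
\label{eq-rint}
\end{equation}

The quotient $P_k/W_k$ is $2$-periodic and bounded as $y\to+\infty$. So
$P_k=W_k\,\varphi_k(\lambda)$ on $\calF$, where $\varphi_k$ is holomorphic on the closed
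half-plane $\re v\le\frac12$. By \eqref{eq-W} and the growth assumption,
$\varphi_k(v)=\mathrm o(|v|^\rho)$ as $v\to\infty$, and hence
$\varphi_k(v)=\mathrm o(|v|^d)$. On $\T_+$ we have $JP_2=W_1\varphi_2(1-\lambda)$.
Therefore
\[
\varphi_1(v)+\varphi_2(1-v)=v^d\kappa(v)\quad\text{on }\ell,\qquad
\text{where}\quad\kappa(\lambda(z)):=\frac{r(z)}{W_1(z)\lambda(z)^d}.
\]
From \eqref{eq-cusp}, \eqref{eq-W}, and \eqref{eq-rint} we obtain
\begin{equation}
|\kappa(v)|+|v\kappa'(v)|\lesssim\eps|v|^{\rho-d}\quad(v\in\ell),\qquad
\int_\ell|\kappa(s)|\,\frac{|\diff s|}{|s|}\lesssim\eps.
\label{eq-kappa}
\end{equation}

We apply Cauchy's formula to $s^{-d}\varphi_1(s)$ and to $-s^{-d}\varphi_2(1-s)$ on large
half-disks to the left and to the right of $\ell$, respectively, and add the results.
The circular arcs contribute nothing in the limit. With $\ell$ oriented upward, this
gives
\[
\varphi_1(v)=q(v)+\frac{v^d}{2\pi\imag}\int_\ell\frac{\kappa(s)}{s-v}\,\diff s,
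\qquad\re v<\tfrac12,
\]
where $q$ is the Taylor polynomial of $\varphi_1$ at $0$ of degree $<d$.

Now let $v$ tend to a point of $\ell$, and split the integral into three parts.
\begin{itemize}
\item The segment $|s-v|<|v|/2$ contributes $\Ordo(\eps|v|^{\rho-d})$, by the bounds on
$\kappa$ and $\kappa'$.
\item The rest of the set $|s|\le2|v|$ contributes
$\Ordo(\eps|v|^{\rho-d}\log(2+|v|))$, because $\rho-d\ge-1$.
\item The set $|s|>2|v|$ contributes $\Ordo(\eps|v|^{\rho-d})$. For $\rho<d$ this
follows from the first bound in \eqref{eq-kappa}, and for $\rho=d$ from the second.
\end{itemize}
Thus $|\varphi_1(v)-q(v)|\lesssim\eps|v|^\rho\log(2+|v|)$ on $\ell$. By \eqref{eq-cusp}
and \eqref{eq-W}, this means that $|P_1-q(\lambda)W_1|\lesssim\eps y^{-2\sigma-1}$ on
$\T_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} for $\beta=1$]
\emph{The dimension is at most $d$.} Let $f\in X^p$, and take $U=U^{(N)}$ and
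$R=R^{(N)}$ from Lemma \ref{lem-approx}. The admissible pair $P:=U-\Jop U+R$ satisfies
$P+\Jop P=R+\Jop R$ on $\T_+$. By (E2), $|P|=\Ordo(y^{-\sigma})$ as $z\to\pm1$ in
$\calF$. The constant here may depend on $N$, but it does not enter the conclusion of
Lemma \ref{lem-RH}.

The jump of $U^{(N)}$ is $h_N:=P_1-R_1$, and $\|R_1\|_*\to0$ by (E2). So Lemma
\ref{lem-RH} supplies $M_N\in\calM$ with $\|h_N-M_N\|_*\to0$. By Lemma \ref{lem-glue},
\[
w\,(U^{(N)})^\flat-\Gop[h_N-M_N]\in H^p_+(\R)+\Gop\calM,
\]
and the left-hand side tends to $wf$ in $L^p(\R)$. The space on the right is closed,
being the sum of a closed subspace and a finite-dimensional one. Hence $f\mapsto wf$
induces a linear map from $X^p$ to $(H^p_+(\R)+\Gop\calM)/H^p_+(\R)$, a space of
dimension at most $d$. By \eqref{eq-smirnov}, its kernel is $H^p_+(\R)$.

\emph{The dimension is at least $d$.} Let $M=q(\lambda)W_1\in\calM$. The pair
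$(M_1,M_2):=(M,-JM)$ is admissible in $\C_+$, since $JM=q(1-\lambda)W_2$. With $\T_+$
oriented counterclockwise, we put
\[
F_1(z):=\frac{(z+\imag)^{-2\sigma}}{2\pi\imag}\int_{\T_+}
\frac{(s+\imag)^{2\sigma}M(s)}{s-z}\,\diff s,\qquad F_2:=JF_1.
\]
The density is Lipschitz and vanishes at $\pm1$, so the integral is bounded. Hence
$F_k=\Ordo(|z+\imag|^{-2\sigma})$ in $\C_+\setminus\T_+$ for $k=1,2$, and the boundary
function $f$ of $F_1$ is in $L^p(\R)$. Across $\T_+$, the value of $F_k$ from inside
exceeds the value from outside by $M_k$. For $k=2$ this is because $z\mapsto-1/z$
exchanges the two sides.

The series $Q_kF_k$ converges absolutely, is bounded, and tends to $0$ as
$y\to+\infty$. It jumps by $M_k$ across each semicircle $\T_++2j$. Let $O$ be the part
of $\C_+$ above all these semicircles. By Morera's theorem, the functions
\[
g_k:=Q_kF_k+1_O\,M_k
\]
are holomorphic in $\C_+$. They are bounded for $y\le1$, they form an admissible pair,
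and their boundary values are $Q_1f$ and $Q_2Jf$. Therefore $f\in X^p$.

If $f\in H^p_+(\R)$, then by Privalov's theorem its holomorphic extension agrees with
$F_1$ on both sides of $\T_+$, which forces $M=0$. So $M\mapsto f$ embeds $\calM$ in
$X^p/H^p_+(\R)$.
\end{proof}

\section{Interpolation on irregular crosses}
\label{sec-interp}

We combine the classical Riesz products on independent sets \cite[Chapter 5]{Rud} with
a dispersive estimate. For functions on the line we write
$\widehat\chi(x):=\int_\R\chi(t)\e^{\imag\pi xt}\diff t$.

\begin{proof}[Proof of Theorem \ref{thm-interp}]
After rescaling $B$, we may assume that $m=2\pi$. For $f\in H^1_-(\R)$, let
$\mathbf Sf$ denote the pair of sequences
\[
\Big(\int_\R f(t)\e^{\imag\pi\xi t}\diff t\Big)_{\xi\in A},\qquad
\Big(\int_\R f(t)\e^{-\imag\pi\xi/t}\diff t\Big)_{\xi\in B}.
\]

\emph{Step 1.} Let $c\in Y(A)$ be nonzero and finitely supported. We construct a finite
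sum $G(t)=\sum_{\nu>0}G_\nu\e^{-\imag\pi\nu t}$ such that $G_\xi=c_\xi$ for all
$\xi\in A$, and such that the mean value of $|G|$ is at most $C_A\|c\|$.

Put $A_k:=A\cap[2^k,2^{k+1}[$ and $\delta_k:=\max_{\xi\in A_k}|c_\xi|$, with
$\delta_k:=0$ if $A_k$ is empty. For $\delta_k>0$, consider
\[
\Pi_k(t):=2\delta_k\prod_{\xi\in A_k}
\Big(1+\delta_k^{-1}\re\big(c_\xi\e^{-\imag\pi\xi t}\big)\Big)\ge0.
\]
By independence, $\Pi_k$ has mean value $2\delta_k$, and its coefficient at
$\e^{-\imag\pi\xi t}$ is $c_\xi$ for $\xi\in A_k$ and $0$ for $\xi\in A\setminus A_k$.
Fix a Schwartz function $K$ such that $\widehat K$ is supported in $]0,+\infty[$ and
equals $1$ on $[1,2]$. Let $G$ be the sum over $k$ of the convolutions of $\Pi_k$ with
$2^kK(2^kt)$. It has the required coefficients, and the mean value of $|G|$ is at most
$2\|K\|_1\sum_k\delta_k$. As $\delta_k\le2^{-k/8}\|c\|$ and $\inf A>0$, this is at most
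$C_A\|c\|$.

\emph{Step 2.} Fix a Schwartz function $\chi\ge0$ with integral $1$ such that
$\widehat\chi$ has compact support, and put $f_T(t):=T^{-1}\chi(t/T)G(t)$. Then
\[
\widehat{f_T}(x)=\sum_\nu G_\nu\,\widehat\chi(T(x-\nu)).
\]
So for large $T$ we have $f_T\in H^1_-(\R)$ and $\widehat{f_T}=c$ on $A$. Also,
$\|f_T\|_1$ tends to the mean value of $|G|$ as $T\to+\infty$. The second sequence in
$\mathbf Sf_T$ is $\sum_\nu G_\nu I_{\nu,T}(\xi)$, where
\[
I_{\nu,T}(\xi):=\int_\R\chi(s)\,\e^{-\imag\pi[\nu Ts+\xi/(Ts)]}\diff s.
\]
For fixed $\xi$, this tends to $0$ as $T\to+\infty$, by dominated convergence and the
Riemann-Lebesgue lemma.

On each half-line we substitute $s=\pm T^{-1}\sqrt{\xi/\nu}\,\e^u$. The phase becomes
$\mp2\pi\sqrt{\nu\xi}\cosh u$, and the amplitude $|s|\chi(s)$ has total variation
independent of $T$ and $\xi$. The second derivative test of van der Corput
\cite[Chapter VIII]{Ste} now gives
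\[
|I_{\nu,T}(\xi)|\lesssim(\nu\xi)^{-1/4},\qquad\text{uniformly in }T.
\]
Since $B$ has finitely many points in each bounded interval, the second sequence in
$\mathbf Sf_T$ lies in $Y(B)$ and tends to $0$ in norm. Thus $\mathbf Sf_T\to(c,0)$.

\emph{Step 3.} The isometry $f(t)\mapsto t^{-2}f(-1/t)$ of $H^1_-(\R)$ exchanges the
two kinds of samples, so we can approximate $(0,c')$ in the same way. Finitely supported
sequences are dense in $Y:=Y(A)\oplus Y(B)$. Hence there is a constant $C$ such that for
every $x\in Y$, some $f\in H^1_-(\R)$ has
\[
\|f\|_1\le C\|x\|,\qquad\mathbf Sf\in Y,\qquad\|x-\mathbf Sf\|\le\tfrac12\|x\|.
\]
We repeat this with $x-\mathbf Sf$ in place of $x$, and so on. The resulting series
converges in $H^1_-(\R)$. Each sample is a continuous functional on $L^1(\R)$, so the
sum solves the interpolation problem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-pert}]
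We may assume that $\eps_n<\frac12\min\{\alpha,\beta\}$. Choose $a_1,a_2,\ldots$ in the
prescribed intervals, each outside the rational span of its predecessors, and choose
$b_1,b_2,\ldots$ likewise. Enlarge $\{a_n\}_{n\ge1}$ to an independent set $A$ by adding
infinitely many points $\xi_1,\xi_2,\ldots$, and put $B:=\{b_n\}_{n\ge1}$.

Theorem \ref{thm-interp} gives measures $\mu_j\in\mathrm{ACH}(\Gamma_m)$ with
$\widehat\mu_j(\xi_j,0)=1$, whose transforms vanish at all other points of
$(A\times\{0\})\cup(\{0\}\times B)$. As their densities are in $H^1_-(\R)$, the
transforms also vanish on $]-\infty,0]^2$, and hence on all of $\Lambda$. Their
restrictions to $\bar\R^2_{++}$ are linearly independent.
\end{proof}

\section{Open problems}

\noindent{\bf Between lattices and independent sets.}
Theorems \ref{thm-AC} and \ref{thm-interp} show that uniqueness for
$\mathrm{AC}(\Gamma_m)$ depends on the arithmetic of the two arms. We have not
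characterized all uniqueness subsets of the cross. A natural next case is that of arms
which are finite unions of shifted copies of one lattice.
\medskip

\noindent{\bf The integrability threshold.}
Consider the crosses with gaps at most $\alpha$ and $\beta$, where
$\alpha\beta m^2<4\pi^2$. They are all uniqueness sets for densities in
$L^1(\R)\cap L^q(\R)$ when $q=2$, by \cite{RR}, but not when $q=1$, by Corollary
\ref{cor-pert}. We do not know the critical exponent $q$, or whether it depends on
$\alpha\beta m^2$.

\end{document}
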